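\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title[Stabilizers of normal subgroups]{Stabilizers of normal subgroups of acylindrically hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Minasyan and Osin described the automorphisms of a relatively hyperbolic group that preserve all normal subgroups. We show that in a finitely generated acylindrically hyperbolic group $G$ their conclusion follows from the invariance of a single normal subgroup. If $G$ has no non-trivial finite normal subgroups, this subgroup is preserved only by inner automorphisms, and it can be chosen to be either the normal closure of one element or a maximal normal subgroup. If, moreover, $G$ is relatively hyperbolic, then every subgroup of $Out(G)$ is the stabilizer of a normal subgroup.
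\end{abstract}

\maketitle

\section{Introduction}

The group $Aut(G)$ permutes the normal subgroups of a group $G$. The automorphisms that preserve all of them are called {\it normal}. For $N\lhd G$ we set $Stab(N)=\{\alpha\in Aut(G)\mid \alpha(N)=N\}$. This subgroup always contains $Inn(G)$.

Normal automorphisms are inner in non-abelian free groups \cite{Lub} and in non-trivial free products \cite{Nesh}. Minasyan and Osin \cite[Theorem 1.1]{MO} generalized these results as follows. Let $G$ be a non-elementary relatively hyperbolic group, $E(G)$ its maximal finite normal subgroup, and $C(G)$ the centralizer of $E(G)$. Then every normal automorphism of $G$ has the form
\begin{equation}\label{form}
\alpha(x)=wx\e(x)w^{-1},\quad\mbox{where } w\in G,\ \ \e\colon G\to E(G),\ \ \e(C(G))=\{1\}.
\end{equation}
Antol\'in, Minasyan and Sisto \cite{AMS} extended the method to acylindrically hyperbolic groups. In particular, they proved that normal automorphisms of such a group are inner if $E(G)=\{1\}$.

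In both papers one starts with an automorphism and then finds a normal subgroup that it moves. Our first result says that, for finitely generated groups, the subgroup can be chosen in advance.

\begin{thm}\label{main}
Let $G$ be a finitely generated acylindrically hyperbolic group. There is a finite subset $R\subset G$, with normal closure $N=\ncl R$, such that the following are equivalent for $\alpha\in Aut(G)$:
\begin{enumerate}
\item[(a)] $\alpha(R)\subseteq N$;
\item[(b)] $\alpha(N)=N$;
\item[(c)] $\alpha$ has the form \eqref{form}.
\end{enumerate}
If $E(G)=\{1\}$, one can take $R=\{r\}$. Thus $\alpha(r)\in\ncl r$ if and only if $\alpha$ is inner.
\end{thm}

Finite generation is not needed in \cite{MO,AMS}, but it is necessary here. Let $N_1,\dots,N_k$ be non-trivial normal subgroups of a free group of infinite rank. Choose $u\ne 1$ in their intersection and a basis letter $x$ that does not occur in $u$. The non-inner automorphism that sends $x$ to $xu$ and fixes the other letters preserves every $N_i$.

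Condition \eqref{form} does not imply normality. Theorem \ref{main} leads to an exact criterion.

\begin{cor}\label{exact}
A finitely generated acylindrically hyperbolic group $G$ has a finite family $\mathcal N$ of normal subgroups such that the following are equivalent for $\alpha\in Aut(G)$:
\begin{enumerate}
\item[(a)] $\alpha$ is normal;
\item[(b)] $\alpha$ preserves every member of $\mathcal N$;
\item[(c)] there is $\beta\in\alpha\, Inn(G)$ such that, for every finite $M\lhd G$, we have $\beta(x)\in xM$ whenever $[x,E(G)]\subseteq M$.
\end{enumerate}
\end{cor}

Here one subgroup is not always enough. If $S$ is a non-abelian finite simple group, each normal subgroup of $F_2\times S^3$ is the product of a subgroup of $F_2$ and some of the three copies of $S$. It is therefore preserved by a transposition of two copies, which satisfies \eqref{form} and is not normal.

Suppose that $E(G)=\{1\}$. Then $Out(G)$ acts faithfully on the set of normal subgroups by \cite{MO,AMS}, and it has a free orbit by Theorem \ref{main}. One may ask which other subgroups of $Out(G)$ occur as stabilizers. For relatively hyperbolic groups (with proper peripheral subgroups), all of them do.

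\begin{thm}\label{galois}
Let $G$ be a finitely generated acylindrically hyperbolic group with $E(G)=\{1\}$, and let $Inn(G)\le A\le Aut(G)$. Then $A=Stab(N)$ for some $N\lhd G$ in each of the following cases:
\begin{enumerate}
\item[(a)] $G$ is relatively hyperbolic and $A$ is arbitrary;
\item[(b)] $A$ is acylindrically hyperbolic;
\item[(c)] $A/Inn(G)$ is finite.
\end{enumerate}
\end{thm}

We make no claim about arbitrary $A$ when $G$ is only acylindrically hyperbolic. In case (b), which includes $A=Inn(G)$, the normal subgroup can be made maximal.

\begin{thm}\label{simple}
In case {\rm (b)} of Theorem \ref{galois}, there is $M\lhd G$ such that $G/M$ is infinite and simple and $Stab(M)=A$.
\end{thm}

The closest earlier result is due to Osin \cite[Theorem 3.4]{Os22}. It implies the conclusion of Theorem \ref{galois} under the additional assumption that the whole group $Aut(G)$ is acylindrically hyperbolic. Genevois and Horbez \cite{Gen,GenH} verified this assumption for hyperbolic groups, for groups with infinitely many ends, and for relatively hyperbolic groups whose peripheral subgroups are not themselves relatively hyperbolic. Under the same assumption, Coulon and Fournier-Facio \cite{CF} constructed infinite simple characteristic quotients. For free groups, the stabilizer of $\ncl r$ can also be found from Magnus's theorem \cite{Mag} that $\ncl r$ determines $r$ up to conjugation and inversion. Theorem \ref{main} and Theorem \ref{galois}(a) assume nothing about $Aut(G)$ or the peripheral subgroups.

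As in \cite{MO}, our normal subgroups are generated by large powers of loxodromic elements. Small cancellation theory describes the short elements of such a subgroup. The difficulty is that $\alpha(r)$ may be arbitrarily long. We deal with this by choosing the action appropriately.

\begin{defn}
Let $G$ be generated by a finite set $S$. An isometric action of $G$ on a metric space $X$ is {\it $Aut$-bounded} if there is $D>0$ such that for every $\alpha\in Aut(G)$ some point $x\in X$ satisfies $d(x,\alpha(s)x)\le D$ for all $s\in S$.
\end{defn}

In Section \ref{sec:test} we use a theorem of Bogopolski \cite{Bog} to construct an element that only inner automorphisms can fix or invert. In Section \ref{sec:bounded} we obtain $Aut$-bounded acylindrical actions by means of $\mathbb R$-trees and JSJ decompositions. The results stated above are proved in Sections \ref{sec:dehn} and \ref{sec:simple}.

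\section{Preliminaries}

\noindent{\bf Notation.} Hyperbolic spaces are geodesic, $\delta\ge1$ denotes a hyperbolicity constant, and $(y,z)_x$ is the Gromov product. The stable translation length of an isometry $g$ is denoted by $\|g\|$, and $g$ is {\it loxodromic} if $\|g\|>0$. For an $Aut$-bounded action of $G$ we have $\sup_{\alpha\in Aut(G)}\|\alpha(g)\|<\infty$ for each $g\in G$. If $g$ has infinite order, $E_G(g)$ is the commensurator of $\gen g$ in $G$. Two elements are {\it commensurable} if some non-zero powers of them are conjugate.

\medskip
\noindent{\bf Acylindrical actions.} An action is {\it acylindrical} if for every $\kappa>0$ there are constants $P,Q$ such that, for any two points at distance at least $P$, at most $Q$ group elements move both points by at most $\kappa$. A group is {\it acylindrically hyperbolic} if it has a non-elementary acylindrical action on a hyperbolic space.

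We call a Cayley graph {\it admissible} if it is hyperbolic and the action on it is acylindrical and non-elementary. The generating set may be infinite. Every acylindrically hyperbolic group has an admissible Cayley graph \cite[Theorem 1.2]{Os16}. By the \v Svarc--Milnor lemma, a cobounded non-elementary acylindrical action on a hyperbolic space is equivariantly quasi-isometric to the action on such a graph.

An acylindrically hyperbolic group $G$ has a maximal finite normal subgroup $E(G)$ \cite[Theorem 2.24]{DGO} and has finite centre. Its quotients by finite normal subgroups are acylindrically hyperbolic, since the image of an admissible Cayley graph is admissible.

\begin{lem}\label{basic}
Let a group $\Gamma$ act acylindrically on a hyperbolic space.
\begin{enumerate}
\item[(a)] Every element is loxodromic or has bounded orbits. There is $\eta>0$ such that $\|g\|\ge\eta$ for all loxodromic $g$.
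\item[(b)] If $g$ is loxodromic, $E_\Gamma(g)$ is the unique maximal virtually cyclic subgroup containing $g$. Every subgroup containing $g$ is virtually cyclic or has a non-abelian free subgroup.
\item[(c)] Given $L,\kappa>0$, there is $\Delta$ with the following property. If $a,b$ are loxodromic, $\|a\|,\|b\|\le L$ and $E_\Gamma(a)\ne E_\Gamma(b)$, then the $\kappa$-neighbourhoods of the axes of $a$ and $b$ meet in a set of diameter at most $\Delta$.
\end{enumerate}
\end{lem}

Here the axis of $g$ is the usual uniformly quasi-convex quasi-line between its fixed points at infinity. It depends only on $E_\Gamma(g)$.

\begin{proof}
For (a) see \cite[Lemma 2.2]{Bow}. For (b) see \cite[Lemma 6.5, Corollary 6.6]{DGO} and \cite[Theorem 1.1]{Os16}. If the intersection in (c) is very long, then many elements $a^{-i}ba^i$ move two distant points of it by at most $L+O(\delta+\kappa)$. By acylindricity two of them coincide, so $b\in E_\Gamma(a)$, a contradiction.
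\end{proof}

\noindent{\bf Special elements.} We shall often work in the following setting.
\begin{itemize}
\item[$(*)$] $G$ is finitely generated and acylindrically hyperbolic, and $E(G)=\{1\}$. We identify $G$ with $Inn(G)$. Further, $G\le\Gamma\le Aut(G)$, and $X$ is an admissible Cayley graph of $\Gamma$.
\end{itemize}
An element $a\in G$ is {\it special} if it is loxodromic on $X$ and $E_\Gamma(a)=\gen a$. Commensurability of special elements is understood in $\Gamma$.

\begin{lem}\label{special}
Assume $(*)$.
\begin{enumerate}
\item[(a)] The action of $G$ on $X$ is non-elementary, and $G$ contains a special element.
\item[(b)] Let $a$ be special and $x\in G\setminus\gen a$. For all sufficiently large $n$, the element $a^nx$ is special and is not commensurable with any member of a given finite set of special elements.
\item[(c)] Let $a,b$ be non-commensurable special elements. There is $\ell\ge1$ such that, for distinct positive multiples $n,m$ of $\ell$, every solution $(x,y)$ of $x^ny^m=a^nb^m$ in $\Gamma$ is conjugate to $(a,b)$ by a power of $a^nb^m$.
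\end{enumerate}
\end{lem}

\begin{proof}
A finite normal subgroup of $\Gamma$ meets $G$ trivially. Hence it centralizes $G$, and so it is trivial. Therefore $G$ acts non-elementarily, normalizes no non-trivial finite subgroup of $\Gamma$, and contains a special element; see \cite[Section 2.2]{Os22} and \cite[Corollary 5.7]{Hull}.

The fact that $a^nx$ is special is proved in \cite[Section 5]{AMS}, following \cite[Section 3]{MO}. Commensurable special elements are conjugate up to inversion, so they have the same translation length. On the other hand, $\|a^nx\|\to\infty$ because $x\notin E_\Gamma(a)$. This proves (b). Part (c) is \cite[Corollary 2.9]{Bog}.
\end{proof}

\section{Test elements}\label{sec:test}

We shall need elements that remain loxodromic under many automorphisms at once. For this reason the constant in the first lemma depends only on $D$ and the action.

\begin{lem}\label{uniform}
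Let $\Gamma$ act acylindrically on a hyperbolic space $X$. For every $D>0$ there is $n_0$ with the following property. Suppose that $a,b\in\Gamma$ have infinite order, $\gen a\cap\gen b=\{1\}$, both elements move a point $x$ by at most $D$, and at least one of them is loxodromic. Then $a^nb^m$ is loxodromic for all $n,m\ge n_0$.
\end{lem}

\begin{proof}
We write $O(1)$ for quantities bounded in terms of $D$ and the action. Suppose that loxodromic elements $f,h$ move $x$ by $O(1)$ and $E_\Gamma(f)\ne E_\Gamma(h)$. By Lemma \ref{basic}(a), the orbits $\gen fx$ and $\gen hx$ are quasi-geodesics with constants $O(1)$, so they lie within $O(1)$ of the axes. Lemma \ref{basic}(c) gives
\begin{equation}\label{gp}
(f^ix,h^jx)_x=O(1)\quad\mbox{for all } i,j\in\Z.
\end{equation}

As $a^nb^m$ is conjugate to $b^ma^n$, we may assume that $a$ is loxodromic. If $b$ is loxodromic too, consider the sequence $x,\ a^nx,\ a^nb^mx,\ a^nb^ma^nx,\dots$. Consecutive points are at distance at least $n_0\eta$. The Gromov product at each point of its two neighbours is $O(1)$ by \eqref{gp}. For large $n_0$ the sequence therefore moves away from $x$ at linear speed, and $a^nb^m$ is loxodromic.

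Suppose now that $b$ has bounded orbits. There is a point $y$ whose $\gen b$-orbit has diameter $O(\delta)$. For any $Q$, the $Q+1$ distinct elements $1,b,\dots,b^Q$ move $x$ by at most $QD$. By thinness of quadrilaterals, they move by $O(\delta)$ all points of $[x,y]$ that are farther than $QD+O(\delta)$ from $x$. Acylindricity forces $d(x,y)=O(1)$. Hence $c=b^m$ moves $x$ by $O(1)$, independently of $m$.

Elements of infinite order in $E_\Gamma(a)$ are loxodromic, so $c\notin E_\Gamma(a)$. Apply \eqref{gp} to $a$ and $cac^{-1}$. For $z=a^nc$ we obtain $(z^{-1}x,zx)_x=O(1)$, whereas $d(x,zx)\ge n\eta-O(1)$. So $z$ is loxodromic if $n_0$ is large.
\end{proof}

In the setting $(*)$, for $F\subseteq G$ put
$$\Lambda(F)=\{\alpha\in Aut(G)\mid \alpha(F)\mbox{ contains an element loxodromic on }X\}.$$
Let $a$ be special and let $u\in G\setminus\gen a$ have infinite order. Then $\gen a\cap\gen u=\{1\}$. If the action of $G$ on $X$ is $Aut$-bounded, Lemma \ref{uniform} applies to all pairs $\alpha(a),\alpha(u)$ with one value of $D$. Consequently
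\begin{equation}\label{lam}
\Lambda(\{a^nu^m\})\supseteq\Lambda(\{a,u\})\quad\mbox{for all sufficiently large } n,m.
\end{equation}

Bogopolski \cite{Bog} used Lemma \ref{special}(c) to construct test words. The following variant of his construction also excludes inversion and keeps track of $\Lambda$.

\begin{prop}\label{test}
Assume $(*)$, and let $G_0\lhd G$ have finite index. There is a special element $g\in G_0$ such that every $\alpha\in Aut(G)$ with $\alpha(g)=g^{\pm1}$ is conjugation by a power of $g$. If the action of $G$ on $X$ is $Aut$-bounded and $F\subset G$ is finite, we can also arrange that $\Lambda(\{g\})\supseteq\Lambda(F)$.
\end{prop}

\begin{proof}
Let $c=a^nb^m$ be as in Lemma \ref{special}(c), and let $\alpha\in Aut(G)$. We use two consequences of that lemma.
\begin{itemize}
\item[(i)] If $\alpha(c)=c$, then $\alpha$ agrees on $\gen{a,b}$ with conjugation by a power of $c$.
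\item[(ii)] If $\alpha(c)=c^{-1}$, then $\alpha(a)=ta^{-1}t^{-1}$ and $\alpha(b)=tb^{-1}t^{-1}$ for some $t\in G$.
\end{itemize}
The first is immediate. For the second, use the solution $x=\alpha(b^{-m}a^{-1}b^m)$, $y=\alpha(b^{-1})$.

Call a finite set of pairwise non-commensurable special elements {\it determining} if only the identity automorphism of $G$ fixes it pointwise. We construct such a set and then reduce its size. Whenever we form a product of two powers, we choose the second exponent large and then the first exponent much larger, both divisible by the relevant constants $\ell$. By Lemma \ref{special}(b), the product is special and is not commensurable with the special elements chosen earlier. In the $Aut$-bounded case it also satisfies \eqref{lam}.

{\bf Step 1.} Choose a special element $a$ and generators $x_1,\dots,x_k$ of $G$ outside $\gen a$. For suitable $n_i$, the elements $a,a^{n_1}x_1,\dots,a^{n_k}x_k$ form a determining set, since they generate $G$. In the $Aut$-bounded case, add a product $a^nu^m$ for each $u\in F\setminus\gen a$ of infinite order. The resulting set $P$ satisfies $\Lambda(P)\supseteq\Lambda(F)$. By \eqref{lam}, the replacements below preserve this inclusion.

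{\bf Step 2.} Suppose that $P$ contains three distinct elements $a,b,c$. Enlarge $\ell$ so that $a^\ell,b^\ell,c^\ell$ freely generate a free group. Replace $a,b,c$ by $p=a^nc^m$ and $q=b^{n'}c^m$. If $\alpha$ fixes $p$ and $q$, then by (i) it is conjugation by some $p^i$ on $\gen{a,c}$ and by some $q^j$ on $\gen{b,c}$. Thus $q^{-j}p^i$ commutes with $c^\ell$ in the free group, and so it is a power of $c^\ell$. The exponent sums in $a^\ell$ and $b^\ell$ give $i=j=0$. Hence the new set is determining. Repeating this, we reach a determining pair $\{u,v\}$.

{\bf Step 3.} Choose $\ell$ so that, in addition, $u^\ell,v^\ell$ freely generate a free group. Put $a=u^nv^m$ and $b=u^{n'}v^{m'}$, with $n\ne n'$ and $m\ne m'$. If $\alpha$ fixes $a$ and $b$, then on $\gen{u,v}$ it is conjugation both by some $a^i$ and by some $b^j$. So $b^{-j}a^i\in\gen u\cap\gen v=\{1\}$. Since $a,b$ are non-commensurable, $i=j=0$. Thus $\{a,b\}$ is determining.

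We claim that no automorphism inverts both $a$ and $b$. If $\alpha$ does, then (ii) gives $t$ with $\alpha(u)=tu^{-1}t^{-1}$ and $\alpha(v)=tv^{-1}t^{-1}$. Hence
$$a^{-1}=\alpha(a)=(tu^{-n})\,a^{-1}\,(tu^{-n})^{-1},$$
so $t=a^iu^n$ for some $i$. Likewise $t=b^ju^{n'}$ for some $j$. In the free group $\gen{u^\ell,v^\ell}$, the first syllable of $a^iu^n$ is $u^n$ or $v^{-m}$, while that of $b^ju^{n'}$ is $u^{n'}$ or $v^{-m'}$. This contradiction proves the claim.

{\bf Step 4.} Let $g$ be a product of a power of $a$ and a power of $b$, with exponents chosen as above and divisible by $|G:G_0|$. If $\alpha(g)=g$, then $\alpha$ is conjugation by a power of $g$, by (i) and because $\{a,b\}$ is determining. If $\alpha(g)=g^{-1}$, then by (ii) some automorphism inverts both $a$ and $b$, which is impossible.
\end{proof}

\section{Splittings and $Aut$-bounded actions}\label{sec:bounded}

If $\Gamma=Aut(G)$ in $(*)$, the action of $G$ on $X$ is $Aut$-bounded, because $\alpha(s)=\alpha s\alpha^{-1}$ moves $\alpha x$ by $d(x,sx)$. This section treats the case where no such $X$ is available.

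\begin{thm}\label{dich}
Let $G$ be a finitely generated acylindrically hyperbolic group with $E(G)=\{1\}$. If $Aut(G)$ is not acylindrically hyperbolic, then every non-elementary acylindrical action of $G$ on a hyperbolic space is $Aut$-bounded.
\end{thm}

Call a subgroup of $G$ {\it thin} if both it and its commensurator in $G$ are two-ended. The first lemma is an application of the Bestvina--Paulin method.

\begin{lem}\label{split}
Let $G$ be finitely generated and one-ended. If some non-elementary acylindrical action of $G$ on a hyperbolic space $X$ is not $Aut$-bounded, then $G$ splits non-trivially over a thin subgroup.
\end{lem}

\begin{proof}
Choose $\alpha_i\in Aut(G)$ with $\lambda_i=\inf_x\max_{s\in S}d(x,\alpha_i(s)x)\to\infty$. Twist the action by $\alpha_i$, rescale by $1/\lambda_i$, and pass to an ultralimit. The $\alpha_i$ are injective, so the associated limit group is $G$ itself. By \cite[Section 4, in particular Lemma 4.7]{GrH}, we obtain a non-trivial minimal action of $G$ on an $\mathbb R$-tree $T$. Its arc stabilizers are finite-by-abelian, and the stabilizers of tripods and of unstable arcs are finite of bounded order.

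By Lemma \ref{basic}(b), a subgroup $H\le G$ without non-abelian free subgroups is thin as soon as some $\alpha_i(H)$ contains a loxodromic element. This happens if $H$ contains an element hyperbolic on $T$.

It also happens if $H$ is infinite and fixes an arc. Indeed, take a large finite subset of $H$. For almost all $i$, its image under $\alpha_i$ shifts a long segment of $X$ along itself, up to an error $O(\delta)$, by amounts negligible compared with its length. An element whose shift exceeds a constant depending only on $\delta$ is loxodromic, and acylindricity bounds the number of the remaining elements. Thus infinite arc stabilizers are thin.

The bound on unstable arcs gives the ascending chain condition, so Guirardel's Main Theorem \cite{Gui} applies. Since $G$ does not split over a finite group, that theorem decomposes $T$ as a graph of actions. Each vertex action $G_v\curvearrowright Y_v$ is simplicial, or is an action on a line with dense orbits, or is, modulo its kernel, dual to an arational measured foliation on a compact $2$-orbifold.

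No $Y_v$ is a line with dense orbits. Otherwise $G_v$ would have no non-abelian free subgroup and would contain an element hyperbolic on $T$. It would then be virtually cyclic, which is incompatible with dense orbits.

Suppose that some vertex action is of orbifold type. Its kernel fixes a tripod and is finite. Cutting the orbifold along an essential two-sided simple closed $1$-suborbifold splits $G_v$ over a two-ended group $H$, relative to the point stabilizers of $Y_v$. The incident edge groups fix points of $Y_v$, so this splitting extends to $G$. By arationality, $H$ contains an element hyperbolic on $T$. Hence $H$ is thin.

In the remaining case $T$ is simplicial. Its edge stabilizers are infinite, and hence thin.
\end{proof}

We recall some terminology from \cite{GL}. Given families $\cA,\cH$ of subgroups of $G$, an {\it $(\cA,\cH)$-tree} is a minimal simplicial $G$-tree with edge stabilizers in $\cA$ in which every member of $\cH$ is elliptic. Two trees lie in the same {\it deformation space} if they have the same elliptic subgroups. A tree is {\it $(k,C)$-acylindrical} if segments of length greater than $k$ have pointwise stabilizers of order at most $C$. The action on such a tree is acylindrical. A group is {\it $C$-virtually cyclic} if it maps onto $\Z$ or $D_\infty$ with kernel of order at most $C$.

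\begin{thm}[{\cite[Section 8.1]{GL}}]\label{jsj}
Let $G$ be finitely generated, and let $\cA$ consist of its $C$-virtually cyclic subgroups and its subgroups of order at most $2C$. Suppose that, for some $k$, every deformation space of $(\cA,\cH)$-trees contains a $(k,C)$-acylindrical tree. Then the JSJ deformation space over $\cA$ relative to $\cH$ exists. Each flexible vertex group maps with finite kernel onto the fundamental group of a compact hyperbolic $2$-orbifold.
\end{thm}

The idea of letting $Aut(G)$ act on a canonical JSJ tree is taken from \cite{Gen,GenH}.

\begin{lem}\label{tree}
Let $G$ be a finitely generated one-ended acylindrically hyperbolic group with $E(G)=\{1\}$. If $G$ splits non-trivially over a thin subgroup $H$, then $Aut(G)$ is acylindrically hyperbolic.
\end{lem}

\begin{proof}
Let $T_0$ be the Bass--Serre tree. Let $k_0$ be the index of $H$ in its commensurator, and let $B$ be the largest order of a finite subgroup of $H$. At most $k_0$ edges of $T_0$ have stabilizers in a given commensurability class. So a subgroup of order greater than $B$ fixes at most $k_0$ edges.

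Put $C=2B$ and take $\cA$ as in Theorem \ref{jsj}. Let $\cH$ consist of
\begin{itemize}
\item the centralizers of finite subgroups of order greater than $B$;
\item the groups $E_G(c)$, with $c$ of infinite order, that are not two-ended.
\end{itemize}
Both families are $Aut(G)$-invariant.

We check that $T_0$ is an $(\cA,\cH)$-tree. A centralizer of the first kind preserves the bounded fixed subtree of the finite subgroup, so it is elliptic. If $E_G(c)$ is not two-ended, then $c$ is elliptic by Lemma \ref{basic}(b). The union of the fixed subtrees of the non-trivial powers of $c$ is then bounded and $E_G(c)$-invariant, so $E_G(c)$ is elliptic.

{\bf Step 1: trees of cylinders.} Let $T$ be any non-trivial $(\cA,\cH)$-tree. Its edge stabilizers are infinite, as $G$ is one-ended. The edges with stabilizers in one commensurability class form a subtree $Y$, called a cylinder. Its stabilizer $G_Y$ has the form $E_G(c)$, where $c$ fixes an edge. This group either belongs to $\cH$ or contains $\gen c$ with finite index. In both cases it is elliptic, so it fixes a vertex of $Y$.

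The tree of cylinders $T_c$ has a vertex for each cylinder $Y$ and for each vertex $v\in T$ lying in at least two cylinders. It has an edge $(v,Y)$ whenever $v\in Y$. It depends only on the deformation space of $T$ \cite[Theorem 1]{GLc}. Since each $G_Y$ is elliptic in $T$, the trees $T$ and $T_c$ have the same elliptic subgroups.

If the stabilizer $G_v\cap G_Y$ of an edge $(v,Y)$ is not in $\cA$, then $v$ is the only vertex of $Y$ fixed by $G_Y$. In particular, $G_Y\le G_v$ and there is at most one such edge at $Y$. Collapsing all these edges therefore creates no new elliptic subgroups. We obtain an $(\cA,\cH)$-tree $T^*$, which lies in the deformation space of $T$ and is determined by that space. Edges of $T^*$ with commensurable stabilizers come from one cylinder and share a vertex. Hence the fixed set in $T^*$ of any infinite subgroup has diameter at most $2$.

{\bf Step 2: $T^*$ is $(8C,C)$-acylindrical.} Suppose that a subgroup $F$ of order greater than $C$ fixes a segment $e_1\dots e_m$ with $m\ge3$. Then $F$ is finite, so $|F|\le2C$. Let $F_i$ be the intersection of $F$ with the finite kernel of the map from $G_{e_i}$ onto $\Z$ or $D_\infty$. Then $|F:F_i|\le2$, so $|F_i|>B$. Thus the centralizer of $F_i$ fixes a vertex, which we choose to depend only on the subgroup $F_i$. This centralizer contains a finite index subgroup of $G_{e_i}$, so $e_i$ lies in the ball of radius $2$ about that vertex. Hence each subgroup occurs as $F_i$ for at most four indices $i$. Since $F$ has at most $|F|$ subgroups of index at most $2$, we get $m\le8C$.

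{\bf Step 3: the action of $Aut(G)$.} By Theorem \ref{jsj} there is a JSJ tree $T$. If $T$ is a point, then $G$ is flexible, since it is not elliptic in $T_0$. So $G$ is a one-ended hyperbolic group, and $Aut(G)$ is acylindrically hyperbolic by \cite{Gen}.

Otherwise consider $T^*$. The action of $G$ on it is minimal, cocompact, acylindrical and non-elementary. The JSJ deformation space is $Aut(G)$-invariant, so each $\alpha\in Aut(G)$ is induced by an $\alpha$-equivariant automorphism of $T^*$. This automorphism is unique because the action is minimal and non-elementary. Thus the action of $G$ extends to $Aut(G)$.

Apply Proposition \ref{test} with $\Gamma=G$ to a Cayley graph equivariantly quasi-isometric to $T^*$. We obtain $g\in G$, hyperbolic on $T^*$, whose stabilizer in $Aut(G)$ is $\gen g$. Let $I$ be a segment of its axis of length greater than $8C+\|g\|$. If $\alpha$ fixes $I$ pointwise, then $g^{-1}\alpha(g)$ fixes $I\cap g^{-1}I$. So there are at most $C$ possibilities for $\alpha(g)$. Two such automorphisms with the same value at $g$ differ by a power of $g$ that fixes $I$, and hence they are equal.

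The pointwise stabilizer of $I$ in $Aut(G)$ is therefore finite. A group acting minimally on a tree, with no fixed end and with some segment having finite pointwise stabilizer, is virtually cyclic or acylindrically hyperbolic \cite[Theorem 2.1]{MO15}. This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dich}]
Finitely generated groups with infinitely many ends have acylindrically hyperbolic automorphism groups \cite[Theorem 1.1]{GenH}. So $G$ is one-ended. By Lemma \ref{tree} it does not split over a thin subgroup, and Lemma \ref{split} gives the result.
\end{proof}

\section{Small cancellation and stabilizers of normal subgroups}\label{sec:dehn}

We use the following consequence of the theory of rotating families of Dahmani, Guirardel and Osin.

\begin{lem}\label{sc}
Let $G$ act acylindrically on a hyperbolic space $X$. For every $L>0$ there is $\rho>0$ with the following property. Let $\cR$ be a non-empty conjugation-invariant family of subgroups $\gen{a^n}$, where $\|a\|\le L$ and $\|a^n\|\ge\rho$ (the exponent may vary). Assume that distinct members of $\cR$ lie in distinct maximal virtually cyclic subgroups. Let $N$ be the subgroup generated by all members of $\cR$. If $h\in G$, $\|h\|\le L$ and $h^j\in N$, then $h^j$ belongs to a member of $\cR$.
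\end{lem}

\begin{proof}
Let $\mathcal E$ be the set of all subgroups $E_G(a)$ with $0<\|a\|\le L$. For each $E\in\mathcal E$ choose an infinite cyclic subgroup $R_E\lhd E$ whose generator has translation length at least $\rho$. If $E$ contains a member of $\cR$, we choose that member; it is normal in $E$ by the hypothesis. Each $E$ is its own normalizer, so the choice can be made equivariantly.

By Lemma \ref{basic}(c), the overlaps between the axes of distinct members of $\mathcal E$ are bounded by a constant $\Delta$ independent of $\rho$. If $\rho$ is large compared with $\delta$ and $\Delta$, the family $\{R_E\}$ satisfies the small cancellation condition of \cite[Proposition 6.23]{DGO}; compare \cite[Proposition 6.29]{DGO}. Consequently, rescaling $X$ and coning off these axes gives a $\dot\delta$-hyperbolic space $\dot X$, on which the $R_E$ form a $200\dot\delta$-separated very rotating family with apices at the cone points.

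The $G$-invariant subfamily $\cR$ is also such a family on the same space $\dot X$. By \cite[Theorem 5.3(b)]{DGO}, every element of $N$ is loxodromic on $\dot X$ or lies in a member of $\cR$. Now $h$ either has bounded orbits in $X$ or fixes the cone point of $E_G(h)\in\mathcal E$. In neither case is $h^j$ loxodromic on $\dot X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $E=E(G)$, and use bars for images in $\bar G=G/E$. Let $\Gamma=Aut(\bar G)$ if this group is acylindrically hyperbolic, and let $\Gamma=\bar G$ otherwise. Let $X$ be an admissible Cayley graph of $\Gamma$. By Theorem \ref{dich} and the remark before it, the action of $\bar G$ on $X$ is $Aut$-bounded. The induced action of $G$ is acylindrical and $Aut$-bounded.

By Proposition \ref{test}, there is $g_0\in C(G)$ such that $\bar g_0$ is special and only inner automorphisms of $\bar G$ send it to $\bar g_0^{\pm1}$. If $E=\{1\}$, put $k=0$. Otherwise choose generators $x_1,\dots,x_k$ of the finite index subgroup $C(G)$ that lie outside $E_G(g_0)$. Put $g_i=g_0^{n_i}x_i$, with $n_i$ chosen by Lemma \ref{special}(b) so that $\bar g_0,\dots,\bar g_k$ are special and pairwise non-commensurable. In this case $g_0,\dots,g_k$ generate $C(G)$. In both cases $E_G(g_i)=\gen{g_i}\times E$.

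Choose $L$ such that $\|\alpha(g_i)\|\le L$ for all $i$ and all $\alpha\in Aut(G)$, and take $\rho$ from Lemma \ref{sc}. Choose distinct primes $p_i>|E|$ with $\|g_i^{p_i}\|\ge\rho$. Set
$$R=\{g_0^{p_0},\dots,g_k^{p_k}\},\qquad N=\ncl R.$$
Since $g_i$ is central in $E_G(g_i)$, the conjugates of the subgroups $\gen{g_i^{p_i}}$ satisfy the hypotheses of Lemma \ref{sc}.

As $N\le C(G)$, condition (c) implies (b). Clearly (b) implies (a). Assume (a). We are free to compose $\alpha$ with inner automorphisms. By Lemma \ref{sc} we may therefore assume that $\alpha(g_0)^{p_0}\in\gen{g_j^{p_j}}$ for some $j$. Then $\alpha(E_G(g_0))=E_G(g_j)$, so the induced automorphism $\bar\alpha$ sends $\bar g_0$ to $\bar g_j^{\pm1}$. It follows that $p_j$ divides $p_0$. Hence $j=0$ and $\bar\alpha$ is inner.

After a further composition, $\alpha(x)=x\e(x)$ with $\e(x)\in E$ for all $x\in G$. If $E=\{1\}$, we are done. Otherwise, since $g_i$ centralizes $E$, we have
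$$\e(g_i)^{p_i}=g_i^{-p_i}\alpha(g_i^{p_i})\in N.$$
By Lemma \ref{sc}, $N$ is torsion-free. As $p_i$ is coprime to $|E|$, we get $\e(g_i)=1$ for every $i$. Thus $\alpha$ is the identity on $C(G)$, and (c) holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{exact}]
Write $E=E(G)$. For each of the finitely many finite subgroups $M\lhd G$, the group $G/M$ is acylindrically hyperbolic and $E(G/M)=E/M$. Let $N_M$ be the preimage in $G$ of the normal subgroup given by Theorem \ref{main} for $G/M$. Let $\mathcal N$ consist of all the $M$ and $N_M$. Then (a) implies (b).

Assume (b). By the case $M=\{1\}$, some $\beta\in\alpha\,Inn(G)$ induces the identity on $G/E$. For each $M$, it induces an automorphism of $G/M$ of the form \eqref{form}. The conjugator $w$ has central image in $G/E$, whose centre is trivial. So $w\in E/M$. Therefore $\beta$ induces the identity on $C(G/M)$, which is (c).

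Assume (c), and let $K\lhd G$. Put $M=K\cap E$. Then $[K,E]\le M$, so $\beta(x)\in xM$ for all $x\in K$. Hence $\beta$ maps the finite group $M$ onto itself and induces the identity on $K/M$. Thus $\beta(K)=K$, which proves (a).
\end{proof}

\begin{prop}\label{orbit}
Assume $(*)$, with the action of $G$ on $X$ being $Aut$-bounded. Let $G\le A\le Aut(G)$, and suppose that $A\subseteq\Lambda(F)$ for some finite $F\subset G$. Then there is a special element $g\in G$ such that the following holds for all sufficiently large $n$. If
$$N=\gen{\alpha(g^n)\mid\alpha\in A}\lhd G,$$
then $\beta(g)$ has infinite order modulo $N$ for every $\beta\in Aut(G)\setminus A$. In particular, $Stab(N)=A$.
\end{prop}

\begin{proof}
Take $g$ from Proposition \ref{test} with $\Lambda(\{g\})\supseteq A$. Choose $L$ with $\|\beta(g)\|\le L$ for all $\beta\in Aut(G)$. For $\alpha\in A$ we have $\|\alpha(g^n)\|\ge n\eta$ and $E_G(\alpha(g))=\gen{\alpha(g)}$. So Lemma \ref{sc} applies to the family $\{\gen{\alpha(g^n)}\mid\alpha\in A\}$ once $n\eta\ge\rho$.

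If a non-trivial power of $\beta(g)$ lies in $N$, then it lies in $\gen{\alpha(g)}$ for some $\alpha\in A$. Taking commensurators gives $\gen{\beta(g)}=\gen{\alpha(g)}$. Thus $\alpha^{-1}\beta$ sends $g$ to $g^{\pm1}$. It is therefore inner, and $\beta\in A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{galois}]
We verify the hypotheses of Proposition \ref{orbit}. If $Aut(G)$ is acylindrically hyperbolic, take $\Gamma=Aut(G)$ and let $F$ consist of one loxodromic element of $G$. Otherwise $Aut$-boundedness is automatic by Theorem \ref{dich}, and it remains to choose $\Gamma$, $X$ and $F$.

In case (a), take $\Gamma=G$ and let $X$ be the relative Cayley graph, which is admissible by \cite[Proposition 5.2]{Os16}. Xie \cite[Proposition 5.1]{Xie} proved that there is $n_0$ such that, for every finite generating set of $G$, the ball of radius $n_0$ contains a non-parabolic element of infinite order. Such elements are loxodromic on $X$ \cite[Corollary 4.20]{Os06}. Let $F$ be the ball of radius $n_0$ for a fixed finite generating set $S$. Then $\alpha(F)$ is the corresponding ball for $\alpha(S)$, so $\Lambda(F)=Aut(G)$.

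In case (b), take $\Gamma=A$, any admissible $X$, and $F=\{u\}$ with $u\in G$ loxodromic. In case (c), take $\Gamma=G$, any admissible $X$, and $F=\{\alpha_1^{-1}(u),\dots,\alpha_m^{-1}(u)\}$, where $u$ is loxodromic and the $\alpha_i$ represent the cosets of $G$ in $A$.
\end{proof}

\section{Simple quotients}\label{sec:simple}

We need the following part of a theorem of Coulon and Fournier-Facio, which rests on Hull's small cancellation theory \cite{Hull}.

\begin{thm}[{\cite[Theorem 3.5]{CF}}]\label{cff}
Let $\Gamma$ have an admissible Cayley graph with generating set $Z$, and let $E(\Gamma)=\{1\}$. Let $H\lhd\Gamma$ be infinite and finitely generated. For every $t>0$ there is $K\le H$, normal in $\Gamma$, such that $H/K$ is infinite and simple and $K$ contains no non-trivial element of $Z$-length at most $t$.
\end{thm}

To apply it, we need an $Aut$-bounded action on a Cayley graph of $A$ itself.

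\begin{lem}\label{cobounded}
In case {\rm (b)} of Theorem \ref{galois}, the group $A$ has an admissible Cayley graph on which the action of $G$ is $Aut$-bounded.
\end{lem}

\begin{proof}
By Theorem \ref{dich}, we may assume that $Aut(G)$ has an admissible Cayley graph $X$. The action of $G$ on $X$ is $Aut$-bounded, say with constant $D$. Let $a\in G$ be special, and let $\mathbf Y$ be the set of $A$-translates of its axis. Distinct members of $\mathbf Y$ have uniformly bounded overlaps and trivial common stabilizer. So the nearest point projections between them satisfy the projection axioms of \cite{BBFS}.

For every sufficiently large $K$, consider the projection complex $\mathcal P_K(\mathbf Y)$. Its vertex set is $\mathbf Y$. Two axes are adjacent when their projections to every third axis, perturbed by a bounded amount, are within distance $K$. This graph is a quasi-tree on which $A$ acts acylindrically \cite[Theorems 3.5, 3.9 and 4.1]{BBFS}. The action is transitive on vertices. It is non-elementary by \cite[Theorem 3.10]{BBFS}, applied to the elements $a^{jm}ua^{jm}$, $j=0,1,2$, with $u\in G\setminus\gen a$ and $m$ large.

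Given $x\in X$, choose $Y_x\in\mathbf Y$ nearest to $x$ up to an error of $1$. The projections of $x$ and $Y_x$ to any other $W\in\mathbf Y$ are uniformly close. Otherwise a geodesic from $x$ to $Y_x$ would follow $W$ for a long distance, and $W$ would be substantially nearer to $x$. Suppose that $h\in G$ moves $x$ by at most $D$. Then the projections of $Y_x$ and $hY_x$ to every third axis are within a distance that depends only on $D$, $\delta$ and the overlap bound. If $K$ is large enough, $Y_x$ and $hY_x$ are equal or adjacent.

Thus the action of $G$ on $\mathcal P_K(\mathbf Y)$ is $Aut$-bounded. The \v Svarc--Milnor lemma now gives the required Cayley graph.
\end{proof}

\begin{proof}[Proof of Theorem \ref{simple}]
Let $Y$ be the generating set of $A$ for the Cayley graph in Lemma \ref{cobounded}. Apply Proposition \ref{orbit} with $\Gamma=A$ and with $F$ consisting of one loxodromic element. We obtain a special element $g$. By Lemma \ref{special}(b) there is a special $h\in G$ not commensurable with $g$. The collection $\{\gen g,\gen h\}$ is hyperbolically embedded in $A$ with respect to $Y$ \cite[Corollary 3.11]{AMS}.

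Take $n$ large and put $r=g^n$. The subgroup $N$ of Proposition \ref{orbit} is the normal closure of $r$ in $A$. By the Dehn filling theorem \cite[Theorem 7.19]{DGO}, the groups $\gen g/\gen r$ and $\gen h$ inject into $A/N$ and are hyperbolically embedded with respect to the image of $Y$. In particular, $\gen h$ is a proper infinite hyperbolically embedded subgroup of $A/N$. By \cite[Theorem 5.4 and Lemma 5.12]{Os16}, the image of $Y$ is contained in the generating set of an admissible Cayley graph of $A/N$.

Let $\Gamma$ be the quotient of $A/N$ by $E(A/N)$, and let $\pi\colon A\to\Gamma$ be the natural map. Then $E(\Gamma)=\{1\}$, and $\Gamma$ has an admissible Cayley graph with a generating set $Z\supseteq\pi(Y)$. The normal subgroup $\pi(G)$ is finitely generated, and it is infinite because it contains $\pi(h)$.

By $Aut$-boundedness, there is $t$ such that every $\beta(r)$, $\beta\in Aut(G)$, is conjugate in $A$ to an element of $Y$-length at most $t$. If $\beta\notin A$, then $\beta(r)$ has infinite order modulo $N$ by Proposition \ref{orbit}. Hence $\pi(\beta(r))$ is conjugate to a non-trivial element of $Z$-length at most $t$.

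Take $K$ from Theorem \ref{cff} for $H=\pi(G)$ and this $t$, and put $M=G\cap\pi^{-1}(K)$. Then $G/M$ is infinite and simple, and $M$ is $A$-invariant. Finally, $r\in M$, whereas $\beta(r)\notin M$ for every $\beta\notin A$. Therefore $Stab(M)=A$.
\end{proof}

\end{document}
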